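\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\vvv}{\mathtt{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\diam}{diam}

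\begin{document}

\title{Super-exponential condensation wherever strong separation fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that two similitudes suffice to generate a self-similar set on the line which has no exact overlaps and whose cylinders approach each other at any prescribed speed. In fact, for every number of maps, such systems accumulate at every system that fails the strong separation condition, and the same holds among homogeneous systems of at least three maps. For Bernoulli convolutions, where arbitrary speed is impossible, we show that polynomials of degree at most $n$ with coefficients $-1,0,1$ can have distinct roots within $n^{-cn}$ of each other. These results answer a question of B\'ar\'any and K\"aenm\"aki and a question of Hochman.
\end{abstract}

\maketitle

\section{Introduction}

The geometry of a self-similar set is well understood when its pieces are disjoint; see Hutchinson \cite{Hutchinson}. When they overlap, much depends on the least distance $\Delta_n$ between two different $n$-fold compositions of the defining maps. Hochman \cite{Hochman2014} proved that a self-similar set on the line has the expected dimension unless $\Delta_n$ tends to zero super-exponentially, and Shmerkin \cite{Shmerkin} obtained the corresponding result for $L^q$-dimensions. In \cite{HochmanICM}, Hochman asked whether such super-exponential condensation can occur if no two compositions coincide, that is, if there are no exact overlaps.

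Baker \cite{Baker1} and, independently, B\'ar\'any and K\"aenm\"aki \cite{BK} showed that it can, and at any prescribed speed. Baker used six maps, and Chen \cite{Chen} reduced the number in that construction to four. B\'ar\'any and K\"aenm\"aki found uncountably many examples among the homogeneous systems $(\lambda x,\lambda x+t,\lambda x+1)$ with $\frac14<\lambda<\frac13$, and they left open whether two maps are enough. Later, Baker \cite{Baker2} gave a general criterion for families which contain two independently parametrized overlapping subsystems, and observed that it yields a dense set of examples in suitable families of that kind. A system of two maps has no such subsystems. The exact overlaps conjecture has recently been proved by OpenAI \cite{OpenAI} and by Kittle and Kogler \cite{KK}, so all these examples have the expected dimension. Those proofs bypass exponential separation and do not tell where it fails.

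We show that it fails as widely as it can. The strong separation condition is open and it rules out super-exponential condensation. We prove that every other system of two or more similitudes on the line, not all fixing the same point, is a limit of systems with the same number of maps, no exact overlaps, and arbitrarily fast condensation. If there are at least three maps, then homogeneous systems can be approximated by homogeneous ones. For two maps, the set of examples has the largest possible packing dimension.

The basic mechanism, in which one relation is kept very accurate while another one is replaced, goes back to \cite{Baker1,BK,Baker2}. Varj\'u \cite[Section~3]{VarjuICM} describes it for a general two-parameter family as a heuristic, whose unproved step is the existence of intersecting curves of exact overlaps. We show that a single transversal intersection suffices, and then construct such intersections near every system without strong separation. In the inhomogeneous case we use resonances between two contraction ratios. In the homogeneous case we use Sidon sets to hide a polynomial with large coefficients in a product of polynomials with small coefficients.

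The last device also applies to Bernoulli convolutions, the homogeneous systems of two maps. Their exact overlaps occur at the roots of polynomials with coefficients $-1,0,1$, and Hochman \cite[Question~1.10]{Hochman2014} asked whether these roots are exponentially separated in terms of the degree. We show that they are not, and that the classical bound of Mahler \cite{Mahler} is sharp up to the constant in the exponent. We do not decide whether a Bernoulli convolution without exact overlaps can have super-exponential condensation.

\section{Preliminaries and main results}

Let $m\ge2$ and $I=\{1,\ldots,m\}$. We consider tuples $\Phi=(\fii_i)_{i\in I}$ of maps $\fii_i(x)=\lambda_ix+t_i$ on $\R$, where $0<|\lambda_i|<1$. The associated \emph{self-similar set} is the non-empty compact set $X$ satisfying $X=\bigcup_{i\in I}\fii_i(X)$. For a word $\iii=i_1\cdots i_n\in I^n$, we write $\fii_\iii=\fii_{i_1}\circ\cdots\circ\fii_{i_n}$ and $\lambda_\iii=\lambda_{i_1}\cdots\lambda_{i_n}$, with $\lambda_\iii=1$ for the empty word. The word formed by the first $k$ letters of $\iii$ is denoted by $\iii|_k$. We have
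\begin{equation} \label{eq:series}
  \fii_\iii(0)=\sum_{k=1}^n t_{i_k}\lambda_{\iii|_{k-1}}.
\end{equation}
For $\iii\in I^\N$, the corresponding infinite series is denoted by $\pi(\iii)$, and $\pi(I^\N)=X$.

The tuple $\Phi$ has \emph{exact overlaps} if $\fii_\iii=\fii_\jjj$ for some distinct finite words $\iii$ and $\jjj$. It satisfies the \emph{strong separation condition} if the sets $\fii_i(X)$ are pairwise disjoint. For $n\ge2$, let
\begin{equation*}
  \Delta_n=\min\{|\fii_\iii(0)-\fii_\jjj(0)| : \iii,\jjj\in I^n,\ \iii\ne\jjj,\text{ and }\lambda_\iii=\lambda_\jjj\}.
\end{equation*}
We say that a sequence $\eta=(\eta_n)_{n\in\N}$ of positive numbers is \emph{super-exponential} if $\frac1n\log\eta_n\to-\infty$, and that $\Phi$ has \emph{super-exponential condensation} if $\frac1n\log\Delta_n\to-\infty$.

Unless $X$ is a single point, we may relabel the maps and change the coordinate affinely so that $t_1=0$ and $t_m=1$. This only multiplies $\Delta_n$ by a constant, and we use this normalization throughout. The space of all tuples and the space of \emph{homogeneous} tuples, in which $\lambda_1=\cdots=\lambda_m=\lambda$, then become the open sets
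\begin{align*}
  \Theta_m &= \{(\lambda_1,\ldots,\lambda_m,t_2,\ldots,t_{m-1}) : 0<|\lambda_i|<1\}\subset\R^{2m-2},\\
  \Theta_m^{\mathrm h} &= \{(\lambda,t_2,\ldots,t_{m-1}) : 0<|\lambda|<1\}\subset\R^{m-1}.
\end{align*}
The family studied in \cite{BK} is an open subset of $\Theta_3^{\mathrm h}$. If $\Theta$ is one of these spaces, we let $\EE\subset\Theta$ be the set of parameters with exact overlaps and $\Sep\subset\Theta$ the open set of parameters satisfying the strong separation condition. For a sequence $\eta$ of positive numbers and $n_0\ge2$, we write
\begin{equation*}
  \CC_{\eta,n_0}=\{\theta\in\Theta : \Delta_n(\theta)<\eta_n\text{ for all }n\ge n_0\}
  \qquad\text{and}\qquad
  \CC_\eta=\bigcup_{n_0\ge2}\CC_{\eta,n_0}.
\end{equation*}
As in \cite{Baker2}, the first few levels are left free, which is unavoidable in a density statement. They can be absorbed by replacing $\eta$ with a constant multiple, and this is also the form in which the estimate is obtained in the proof of \cite[Theorem~2.1]{BK}.

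Our main result is the following.

\begin{theorem} \label{thm:main}
  Let $\Theta=\Theta_m$ with $m\ge2$ or $\Theta=\Theta_m^{\mathrm h}$ with $m\ge3$. If $V\subset\Theta$ is an open set which is not contained in $\Sep$, then there is $n_0\ge2$ such that, for every sequence $\eta$ of positive numbers, the set
  \begin{equation*}
    (V\cap\CC_{\eta,n_0})\setminus\EE
  \end{equation*}
  is uncountable. In fact, it cannot be covered by the zero sets of countably many non-zero polynomials. If $\eta$ is super-exponential, then the closure of $\CC_\eta\setminus\EE$ in $\Theta$ is exactly $\Theta\setminus\Sep$.
\end{theorem}

In particular, the examples can be chosen to have coordinates which are algebraically independent over $\Q$. Since $(\lambda x,\lambda x+\lambda,\lambda x+1)$ has an exact overlap for every $\lambda$, there are homogeneous examples with three maps whose contraction ratio is arbitrarily close to any given number in $(0,1)$. By \cite{OpenAI,KK}, none of our examples has a dimension drop.

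For two maps, we can describe the set of examples more precisely. We denote the packing dimension by $\dimp$.

\begin{theorem} \label{thm:two}
  Let $\eta$ be super-exponential and consider the tuples $(\lambda_1x,\lambda_2x+1)$ with $(\lambda_1,\lambda_2)\in\Theta_2$. The closure of $\CC_\eta\setminus\EE$ in $\Theta_2$ is the set where $|\lambda_1|+|\lambda_2|\ge1$, and
  \begin{equation*}
    \dimp((V\cap\CC_\eta)\setminus\EE)=1
  \end{equation*}
  for every open set $V\subset\Theta_2$ meeting this closure.
\end{theorem}

The only space not covered by Theorem~\ref{thm:main} is $\Theta_2^{\mathrm h}$, the space of Bernoulli convolutions, and there the theorem is false. To explain this, let $\PP_n$ be the set of non-zero polynomials of degree at most $n$ with coefficients in $\{-1,0,1\}$. It follows from Mahler \cite{Mahler} that distinct roots of polynomials in $\PP_n$, $n\ge2$, are at least $n^{-Cn}$ apart for an absolute constant $C$. As a consequence, a Bernoulli convolution without exact overlaps satisfies $\Delta_n\ge n^{-C'n}$ for some $C'$ and infinitely many $n$; see \cite[Section~2]{VarjuICM}. If the roots were at least $C^{-n}$ apart, then the same argument would exclude super-exponential condensation altogether. Whether they are was asked by Hochman in \cite[Question~1.10]{Hochman2014} and \cite[Question~3.8]{HochmanICM}. The answer is negative.

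\begin{theorem} \label{thm:roots}
  For every non-empty open interval $J\subset(\frac12,1)$ there is $c>0$ such that, for all sufficiently large $n$, there are $F,G\in\PP_n$ and $\alpha,\beta\in J$ with
  \begin{equation*}
    F(\alpha)=G(\beta)=0\qquad\text{and}\qquad 0<|\alpha-\beta|\le n^{-cn}.
  \end{equation*}
\end{theorem}

Thus the exponential separation of Bernoulli convolutions without exact overlaps cannot be derived from a uniform bound on the distance of the roots. Theorem~\ref{thm:roots} does not disprove it. A counterexample would require an infinite chain of roots, each super-exponentially close to the next, and we have not been able to construct one.

\section{Super-exponential condensation}

This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:two}. We fix a space $\Theta\subset\R^d$ as in Theorem~\ref{thm:main} and regard $\lambda_i$, $t_i$, and the quantities formed from them as functions on $\Theta$. A pair $(\iii,\jjj)$ of distinct words of length $n$ is \emph{balanced} if $\lambda_\iii=\lambda_\jjj$ everywhere on $\Theta$. For such a pair, we call
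\begin{equation*}
  P_{\iii,\jjj}=\fii_\iii(0)-\fii_\jjj(0)
\end{equation*}
an \emph{overlap polynomial of level $n$}. An example is $T_0=P_{m1,1m}=1-\lambda_1$, which is positive on $\Theta$. For distinct $\iii,\jjj\in I^\N$, we write $f_{\iii,\jjj}=\pi(\iii)-\pi(\jjj)$. We begin by collecting the elementary properties of these functions.

\begin{lemma} \label{lem:basic}
  The following statements hold.
  \begin{enumerate}
    \item\label{it:sum} If $P=P_{\iii,\jjj}$ and $T$ are overlap polynomials and $\kkk$ is a possibly empty finite word, then $P\pm\lambda_\iii\lambda_\kkk T$ are overlap polynomials.
    \item\label{it:limit} The functions $f_{\iii,\jjj}$ are real-analytic and their gradients are locally bounded, uniformly in $\iii$ and $\jjj$. If balanced pairs $(\iii^n,\jjj^n)$, with lengths tending to infinity, converge letter by letter to a pair $(\iii,\jjj)$ of distinct infinite words, then $P_{\iii^n,\jjj^n}\to f_{\iii,\jjj}$ locally in $C^1$. Every $f_{\iii,\jjj}$ is such a limit.
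    \item\label{it:nonzero} No overlap polynomial and no function $f_{\iii,\jjj}$ vanishes on a non-empty open set.
    \item\label{it:E} The set $\EE$ is the union of the zero sets of the overlap polynomials.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $T=P_{\uuu,\vvv}$, then the polynomials in \eqref{it:sum} are given by the pairs $(\iii\kkk\uuu,\jjj\kkk\vvv)$ and $(\iii\kkk\vvv,\jjj\kkk\uuu)$. The series \eqref{eq:series} converges uniformly in the word and locally uniformly for complex parameters with $|\lambda_i|<1$. This gives the first two claims of \eqref{it:limit}, and for the third we take $\iii^n=(\iii|_n)(\jjj|_n)$ and $\jjj^n=(\jjj|_n)(\iii|_n)$ for large $n$.

  In \eqref{it:nonzero}, deleting the common beginning $\kkk$ of the two words divides the function by $\lambda_\kkk$. We may thus assume that their first letters $i$ and $j$ are different. The function is analytic on the convex set obtained from $\Theta$ by allowing the contractions to vanish, and when they all vanish it equals $t_i-t_j$, which is not identically zero.

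  Finally, $\fii_\iii=\fii_\jjj$ at every zero of $P_{\iii,\jjj}$. Conversely, if $\fii_\iii=\fii_\jjj$ at $\theta$ for distinct finite words $\iii$ and $\jjj$, then neither word is a beginning of the other. Hence $(\iii\jjj,\jjj\iii)$ is balanced and $P_{\iii\jjj,\jjj\iii}(\theta)=0$.
\end{proof}

A point $\theta\in\Theta$ is a \emph{crossing} of overlap polynomials $P$ and $Q$ if $P(\theta)=Q(\theta)=0$ and the gradients $\nabla P(\theta)$ and $\nabla Q(\theta)$ are linearly independent. Our first goal is to show that crossings are dense in $\Theta\setminus\Sep$. We start by finding exact overlaps.

\begin{lemma} \label{lem:overlaps}
  Every point of $\Theta\setminus\Sep$ is in the closure of $\EE$.
\end{lemma}

\begin{proof}
  Let $V\subset\Theta$ be an open ball centered at $\theta\notin\Sep$, and suppose that $V\cap\EE=\emptyset$. Then every overlap polynomial has a constant non-zero sign on $V$.

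  Assume first that $\sum_i|\lambda_i|<1$ at $\theta$. There are $\iii,\jjj\in I^\N$ with different first letters such that $f=f_{\iii,\jjj}$ vanishes at $\theta$. Keep the contractions fixed, so that $f$ is an affine function of the translations. Some choice of translations satisfies the strong separation condition: map $[0,1]$ onto $m$ disjoint subintervals and normalize. For this choice $f\ne0$. Thus $f$ is a non-constant affine function of the translations, and it takes both signs on $V$. By Lemma~\ref{lem:basic}\eqref{it:limit}, so does some overlap polynomial, which is a contradiction.

  Assume then that $\sum_i|\lambda_i|\ge1$ at $\theta$, and choose $\theta'\in V$ at which $s=\sum_i|\lambda_i|>1$. Divide $I^n$ into at most $(n+1)^m$ classes according to the number of occurrences of each letter. At $\theta'$ we have $\sum_{\iii\in I^n}|\lambda_\iii|=s^n$, so there is a class whose cardinality $K_n$ and common contraction $r_n$ satisfy $K_n|r_n|\ge s^n(n+1)^{-m}\to\infty$. All the points $\fii_\iii(0)$ lie in a fixed bounded interval. Hence two distinct words of this class satisfy $|P_{\iii,\jjj}(\theta')|=O(1/K_n)=o(|r_n|)$. Deleting their common beginning does not change the ratio $P_{\iii,\jjj}/\lambda_\iii$. We thus obtain balanced pairs $(\iii^n,\jjj^n)$ with different first letters such that $P_n=P_{\iii^n,\jjj^n}$ satisfies
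  \begin{equation} \label{eq:pigeon}
    P_n(\theta')/\lambda_{\iii^n}(\theta')\to0.
  \end{equation}
  Since $P_n(\theta')\ne0$, the lengths of the words tend to infinity. Along a subsequence, $P_n$ therefore converges to some $f_{\iii,\jjj}$, and by Lemma~\ref{lem:basic}\eqref{it:nonzero} there is $\theta''\in V$ with $f_{\iii,\jjj}(\theta'')\ne0$. For large $n$ in the subsequence, the two overlap polynomials $P_n\pm\lambda_{\iii^n}T_0$ have the same sign at $\theta''$ and, by \eqref{eq:pigeon}, opposite signs at $\theta'$. One of them changes sign on $V$, which is again a contradiction.
\end{proof}

We call a zero \emph{regular} if the gradient does not vanish there. Any zero can be made regular by a small perturbation.

\begin{lemma} \label{lem:regular}
  Let $P=P_{\iii,\jjj}$ and $T$ be overlap polynomials such that $P(\theta)=0\ne T(\theta)$. Then there are $\sigma\in\{-1,1\}$ and $k\in\N$ such that, for all large $N$, the overlap polynomial $P+\sigma\lambda_\iii\lambda_1^{kN}T$ has a regular zero $\theta_N$, and $\theta_N\to\theta$.
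\end{lemma}

\begin{proof}
  Restrict all functions to a line through $\theta$ on which $P$ does not vanish identically, and let $k$ be the order of the zero of $P$ at $\theta$ on this line. Near $\theta$, we can write $P=-\sigma\lambda_\iii Th^k$, where $\sigma\in\{-1,1\}$ and $h$ is an analytic function with a simple zero at $\theta$. Then
  \begin{equation*}
    P+\sigma\lambda_\iii\lambda_1^{kN}T=\sigma\lambda_\iii T(\lambda_1^{kN}-h^k).
  \end{equation*}
  Since $\lambda_1^N\to0$ locally in $C^1$, the function $\lambda_1^N-h$ has a simple zero $\theta_N$ for all large $N$, with $\theta_N\to\theta$. There $h=\lambda_1^N\ne0$, so $\theta_N$ is also a simple zero of $\lambda_1^{kN}-h^k$.
\end{proof}

If the contractions vary independently, then crossings are produced by perturbing an overlap polynomial in two ways which agree on a hypersurface. On $\Theta_m$, let
\begin{equation*}
  \kappa=\frac{\log|\lambda_1|}{\log|\lambda_2|}.
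\end{equation*}
This is a positive analytic function whose gradient never vanishes.

\begin{lemma} \label{lem:inhom}
  If $\Theta=\Theta_m$ and $m\ge2$, then crossings are dense in $\EE$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:regular} with $T=T_0$, it suffices to approximate a regular zero $\theta$ of an overlap polynomial $P=P_{\iii,\jjj}$. Deleting the common beginning, we may assume that $i_1\ne j_1$. Let $H$ be an arbitrarily small connected open piece of the hypersurface $\{P=0\}$ containing $\theta$.

  We claim that $\kappa$ is not constant on $H$. Otherwise $H$ is an open subset of a level set $\{\kappa=c\}$, as both are hypersurfaces. With suitable signs, the analytic function
  \begin{equation*}
    (s,\lambda_3,\ldots,\lambda_m,t_2,\ldots,t_{m-1})\mapsto P(\pm s^c,\pm s,\lambda_3,\ldots,\lambda_m,t_2,\ldots,t_{m-1})
  \end{equation*}
  on $(0,\infty)\times\R^{2m-4}$ then vanishes on an open set, and hence identically. Setting $\lambda_3=\cdots=\lambda_m=0$ and letting $s\to0$, we find that $t_{i_1}-t_{j_1}$ is identically zero, which is false.

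  By the claim, we may move $\theta$ inside $H$ so that $\nabla P(\theta)$ and $\nabla\kappa(\theta)$ are linearly independent and $\kappa(\theta)=p/q$ for some $p,q\in\N$. Consider the overlap polynomials
  \begin{equation*}
    P_N=P+\lambda_\iii\lambda_1^{2qN}T_0\qquad\text{and}\qquad Q_N=P+\lambda_\iii\lambda_2^{2pN}T_0.
  \end{equation*}
  The restriction of $P$ to the hypersurface $\{\kappa=p/q\}$ has a regular zero at $\theta$, and $P_N\to P$ locally in $C^1$. Hence, for large $N$, the polynomial $P_N$ has a zero $\theta_N$ on this hypersurface such that $\theta_N\to\theta$ and $\nabla P_N(\theta_N)$ and $\nabla\kappa(\theta_N)$ are linearly independent. The difference
  \begin{equation*}
    P_N-Q_N=\lambda_\iii T_0\lambda_2^{2pN}\bigl(|\lambda_2|^{2N(q\kappa-p)}-1\bigr)
  \end{equation*}
  vanishes at $\theta_N$, and its gradient there is a non-zero multiple of $\nabla\kappa(\theta_N)$. Thus $\theta_N$ is a crossing of $P_N$ and $Q_N$.
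\end{proof}

In the homogeneous case there is no function $\kappa$, and we use the following algebraic lemma instead. It is also the key to Theorem~\ref{thm:roots}. For $R\in\Z[x]$, let $\|R\|_1$ be the sum of the absolute values of the coefficients. If $R\ne0$ and $L=\|R\|_1$, we can write
\begin{equation} \label{eq:R}
  R=\sum_{\nu=1}^L\sigma_\nu x^{e_\nu},\qquad\text{where }\sigma_\nu\in\{-1,1\}\text{ and }0\le e_\nu\le\deg R.
\end{equation}
For $1\le\nu\le L$, let $v_\nu=3L^3+\nu+2L\nu^2$, so that $3L^3<v_1<\cdots<v_L\le6L^3$. What matters is that these numbers, together with zero, form a Sidon set.

\begin{lemma} \label{lem:sidon}
  Let $\DD$ be a subset of a commutative ring such that $0,1\in\DD$ and $-\DD=\DD$. Let $P$ be a polynomial in $x$ with coefficients in $\DD$, let $R$ be as in \eqref{eq:R}, and let $N>\deg P+\deg R$ be an integer. Define
  \begin{equation*}
    F=P+\sum_{\nu=1}^Lx^{Nv_\nu},\qquad B=\sum_{\nu=1}^L\sigma_\nu x^{N(v_L-v_\nu)+e_\nu},\qquad G=BF-x^{Nv_L}R.
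  \end{equation*}
  Then $F$ and $G$ have coefficients in $\DD$.
\end{lemma}

\begin{proof}
  The claim for $F$ is clear. When $BF$ is expanded, the products of the $\nu$th term of $B$ and $x^{Nv_\nu}$ add up to $x^{Nv_L}R$. Therefore
  \begin{equation} \label{eq:blocks}
    G=\sum_{\nu=1}^Lx^{N(v_L-v_\nu)}\sigma_\nu x^{e_\nu}P+\sum_{\mu\ne\nu}x^{N(v_L+v_\mu-v_\nu)}\sigma_\nu x^{e_\nu}.
  \end{equation}
  Each summand is a power of $x^N$ times a polynomial of degree less than $N$ with coefficients in $\DD$. It remains to check that these powers are distinct, that is, that the numbers $-v_\nu$ and $v_\mu-v_\nu$, $\mu\ne\nu$, are all different. The numbers $-v_\nu$ are distinct and less than $-3L^3$, whereas $|v_\mu-v_\nu|<3L^3$. Moreover,
  \begin{equation*}
    v_\mu-v_\nu=(\mu-\nu)(1+2L(\mu+\nu)).
  \end{equation*}
  As $0<|\mu-\nu|<L$, the residue of this number modulo $2L$ determines $\mu-\nu$, and the number itself then determines $\mu+\nu$.
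\end{proof}

\begin{lemma} \label{lem:hom}
  If $\Theta=\Theta_m^{\mathrm h}$ and $m\ge3$, then crossings are dense in $\EE$.
\end{lemma}

\begin{proof}
  Write $t=(t_2,\ldots,t_{m-1})$ and let $\DD=\{t_i-t_j : i,j\in I\}\subset\Z[t]$. By \eqref{eq:series}, the overlap polynomials are exactly the non-zero polynomials in $\lambda$ with coefficients in $\DD$. They are affine in $t$. Let $P$ be an overlap polynomial of level $n$ with $P(\theta)=0$.

  We first reduce to the case where $\nabla_tP(\theta)\ne0$. The functions $1$, $t_2$, and $t_2-1$ belong to $\DD$, no two of them are proportional, and at least two of them are non-zero at $\theta$. We can therefore choose $T\in\DD$ such that $T(\theta)\ne0$ and $P$ is not the product of $T$ and a real polynomial in $\lambda$. Then the set $\Lambda$ of those $\lambda$ for which $P(\lambda,\cdot)$ is a scalar multiple of $T$ is finite. Lemma~\ref{lem:regular} gives overlap polynomials $P_N=P+\sigma\lambda^{n+kN}T$ with zeros $\theta_N\to\theta$. If $0<|\lambda|<1$ and $P_N(\lambda,\cdot)$ vanishes identically, then $\lambda\in\Lambda$, and for each such $\lambda$ this happens for at most one $N$. So, for large $N$, the affine function $P_N(\lambda(\theta_N),\cdot)$ has a zero but does not vanish identically. This means that $\nabla_tP_N(\theta_N)\ne0$, as required.

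  Assume now that $\nabla_tP(\theta)\ne0$. Moving $\theta$ slightly within $\{P=0\}$, we may also assume that $\lambda(\theta)=p/q$ for some $p\in\Z\setminus\{0\}$ and $q\in\N$. Apply Lemma~\ref{lem:sidon} with $x=\lambda$, $R=q\lambda-p$, and a large $N$. The difference $F-P$ depends only on $\lambda$, and its value at $p/q$ tends to zero as $N\to\infty$. Hence $F$ has a zero $\theta'$ with $\lambda(\theta')=p/q$ which is as close to $\theta$ as we wish, and $\nabla_tF(\theta')=\nabla_tP(\theta)\ne0$. At $\theta'$ we have $G=0$ and
  \begin{equation*}
    \nabla G=B\nabla F-q\lambda^{Nv_L}\nabla\lambda.
  \end{equation*}
  Since $\nabla F(\theta')$ and $\nabla\lambda$ are linearly independent, so are $\nabla F(\theta')$ and $\nabla G(\theta')$. In particular, $F$ and $G$ are non-zero, so they are overlap polynomials and $\theta'$ is their crossing.
\end{proof}

We next pass from crossings to condensation. For $n\ge2$, let $D_n$ be the minimum of $|P|$ over the overlap polynomials $P$ of level $n$. It is continuous on $\Theta$ and $\Delta_n\le D_n$. Since $t_1=0$, we have $P_{\iii1,\jjj1}=P_{\iii,\jjj}$. Therefore, at a zero of an overlap polynomial of level $n$, we have $D_k=0$ for all $k\ge n$.

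Fix a sequence $\eta$ of positive numbers and $n_0\ge2$. We call a crossing $\theta$ \emph{admissible} if
\begin{equation} \label{eq:admissible}
  D_n(\theta)<\tfrac12\eta_n\qquad\text{for all }n\ge n_0,
\end{equation}
and we let $Y$ be the closure in $\Theta$ of the set of admissible crossings. By continuity,
\begin{equation} \label{eq:Y}
  Y\subset\CC_{\eta,n_0}.
\end{equation}
On the zero set of a fixed overlap polynomial, all but finitely many of the inequalities \eqref{eq:admissible} hold automatically, and the others are open conditions. This gives the following stability property.
\begin{enumerate}
  \item[(S)] If $\theta$ is an admissible crossing of $P$ and $Q$, then every crossing which is sufficiently close to $\theta$ and is a zero of $P$ or of $Q$ is admissible.
\end{enumerate}

\begin{lemma} \label{lem:nowhere}
  If $R$ is a non-zero polynomial on $\R^d$, then $Y\cap\{R=0\}$ is nowhere dense in $Y$.
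\end{lemma}

\begin{proof}
  If not, then there is an open set $U\subset\Theta$ which contains admissible crossings and in which $R$ vanishes at all of them. Let $\theta\in U$ be an admissible crossing of $P=P_{\iii,\jjj}$ and $Q$. Near $\theta$, choose analytic coordinates $(u,v,w)\in\R\times\R\times\R^{d-2}$, centered at $\theta$, such that $u=P$ and $v=Q$. Let $W\subset U$ be a closed coordinate cube centered at $\theta$ which is small enough for (S) to apply. Define
  \begin{equation} \label{eq:PN}
    P_N=P+\lambda_\iii\lambda_1^NT_0.
  \end{equation}
  The difference $P_N-u$ has no zeros and tends to zero in $C^1(W)$. Hence, for large $N$, we have $\partial_uP_N>0$ on $W$, and the zero set of $P_N$ in the interior of $W$ is the graph $u=g_N(v,w)$ of an analytic function on an open $(d-1)$-dimensional cube. The functions $g_N$ have no zeros and they tend to zero uniformly.

  The points $(g_N(0,w),0,w)$ are crossings of $P_N$ and $Q$, and they are admissible by (S). So, for each $w$, the zeros of the analytic function $R(\cdot,0,w)$ accumulate at the origin, and this function vanishes identically. We have proved the following: \emph{whenever a point of $U$ is an admissible crossing of two overlap polynomials, $R$ vanishes on the zero set of the second one near that point.}

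  The definition of a crossing is symmetric, so we may apply this statement to the admissible crossing $\theta_N=(g_N(0,0),0,0)$ of $Q$ and $P_N$. It shows that $R(g_N(v,w),v,w)=0$ for $(v,w)$ near the origin and hence, by analyticity, on the whole open cube. This holds for all large $N$. Thus, for each $(v,w)$, the zeros of $R(\cdot,v,w)$ accumulate at the origin. It follows that $R$ vanishes on the interior of $W$, which is a contradiction.
\end{proof}

The main theorem now follows from Baire's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lem:overlaps}, \ref{lem:inhom}, and~\ref{lem:hom}, the set $V$ contains a crossing of two overlap polynomials. Let $n_0\ge2$ be at least the level of one of them. This crossing is then admissible for every $\eta$, so $Y\cap V$ is a non-empty locally compact space. By Lemma~\ref{lem:nowhere} and Baire's theorem, it cannot be covered by the zero sets of countably many non-zero polynomials. By Lemma~\ref{lem:basic}, the set $\EE$ is itself a countable union of such zero sets. Hence $(Y\cap V)\setminus\EE$ cannot be covered in this way either, and in particular it is uncountable. In view of \eqref{eq:Y}, this proves the first two claims. It also shows that the closure of $\CC_\eta\setminus\EE$ contains $\Theta\setminus\Sep$.

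  Conversely, let $\theta\in\Sep$ and let $\delta>0$ be the least distance between two of the sets $\fii_i(X)$. If $\iii,\jjj\in I^n$ are distinct and $\lambda_\iii=\lambda_\jjj$, then for any $x\in X$ we have
  \begin{equation*}
    |\fii_\iii(0)-\fii_\jjj(0)|=|\fii_\iii(x)-\fii_\jjj(x)|\ge\delta\min_{i\in I}|\lambda_i|^{n-1}.
  \end{equation*}
  So, if $\eta$ is super-exponential, then $\CC_\eta$ does not meet the open set $\Sep$.
\end{proof}

To prove Theorem~\ref{thm:two}, we show that for two maps the set $Y$ contains arcs everywhere.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  The convex hull of $X$ is a non-degenerate interval. Its images under $\fii_1$ and $\fii_2$ are proper subintervals which together contain both of its endpoints, so each image contains exactly one endpoint. If $|\lambda_1|+|\lambda_2|<1$, then the images are disjoint and the strong separation condition holds. Otherwise they cover the convex hull, $X$ is an interval, and the condition fails. The first claim thus follows from Theorem~\ref{thm:main}.

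  By Hochman \cite[Theorem~1.10]{HochmanRd}, in a real-analytic family over a compact connected subset of $\R^d$ on which no $f_{\iii,\jjj}$ vanishes identically, the parameters with super-exponential condensation form a set of packing dimension at most $d-1$. Covering $\Theta_2$ with countably many closed squares and recalling Lemma~\ref{lem:basic}\eqref{it:nonzero}, we get $\dimp(\CC_\eta)\le1$.

  For the lower bound, we may shrink $V$ so that $|\lambda_1|+|\lambda_2|>1$ on $V$. Choose $n_0$ as in the previous proof, so that $Y\cap V\ne\emptyset$. We claim that every non-empty relatively open subset of $Y\cap V$ contains an arc. Let $\theta\in V$ be an admissible crossing of $P=P_{\iii,\jjj}$ and $Q$. Interchanging $P$ and $Q$ if necessary, we may assume that $\nabla P$ and $\nabla\kappa$ are linearly independent on a closed disc $W\subset V$ centered at $\theta$. Let $P_N$ and $\theta_N$ be as in the proof of Lemma~\ref{lem:nowhere}. Thus $P_N$ is given by \eqref{eq:PN}, and the points $\theta_N\to\theta$ are admissible crossings of $P_N$ and $Q$. For large $N$, the zero set $\gamma_N$ of $P_N$ in the interior of $W$ is a smooth curve. Denoting the derivative with respect to arc length on $\gamma_N$ by a prime, we have $|\kappa'|\ge c$ for some $c>0$ independent of $N$.

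  Let $N$ be large and fix $\zeta\in\gamma_N$. Below, the implied constants are independent of $N$ and $\zeta$. Choose $M\in\N$ so that the function $g=\lambda_1^N\lambda_2^{-M}T_0$ satisfies
  \begin{equation} \label{eq:g}
    |\lambda_2|\diam(X)<|g|\le\diam(X)
  \end{equation}
  at $\zeta$. Since $\diam(X)$ is bounded away from zero and infinity on $W$, and
  \begin{equation*}
    \log|g|=(N\kappa-M)\log|\lambda_2|+\log T_0,
  \end{equation*}
  we have $N\kappa(\zeta)-M=O(1)$. Differentiating, we see that $g'/g=N\kappa'\log|\lambda_2|+O(1)$ at $\zeta$. Hence $|g'(\zeta)|\to\infty$ as $N\to\infty$, uniformly in $\zeta$.

  As $X$ is an interval, \eqref{eq:g} provides distinct $\uuu,\vvv\in I^\N$ such that $f_{\uuu,\vvv}(\zeta)=g(\zeta)$. By Lemma~\ref{lem:basic}\eqref{it:limit}, we have $f_{\uuu,\vvv}'=O(1)$. Therefore, if $N$ is large enough independently of $\zeta$, then the restriction of $f_{\uuu,\vvv}-g$ to $\gamma_N$ has a simple zero at $\zeta$. By the same lemma, there are overlap polynomials $T$ such that the restriction of $T-g$ to $\gamma_N$ has a simple zero arbitrarily close to $\zeta$. Such a zero is a crossing of $P_N$ and the overlap polynomial
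  \begin{equation*}
    P+\lambda_\iii\lambda_2^MT=P_N+\lambda_\iii\lambda_2^M(T-g).
  \end{equation*}
  So crossings are dense in $\gamma_N$, and by (S) those near $\theta_N$ are admissible. Thus $Y$ contains an arc of $\gamma_N$ around $\theta_N$. Since $\theta_N\to\theta$ and admissible crossings are dense in $Y$, the claim follows.

  Suppose finally that $(Y\cap V)\setminus\EE$ is covered by countably many bounded sets $A_k$. Their closures and the zero sets of the overlap polynomials cover $Y\cap V$. By Baire's theorem and Lemma~\ref{lem:nowhere}, the closure of some $A_k$ contains a non-empty relatively open subset of $Y\cap V$, and hence an arc. This $A_k$ has upper box dimension at least one. Therefore $\dimp((Y\cap V)\setminus\EE)\ge1$, and \eqref{eq:Y} finishes the proof.
\end{proof}

\section{Super-exponentially close roots}

We now turn to Theorem~\ref{thm:roots}. A polynomial $S+(\text{terms of degree at least }n/5)$ has a root $\alpha$ at which $S$ is exponentially small, and then a high power of $S$ is super-exponentially small at $\alpha$. Perturbations and powers of a fixed polynomial are a classical source of close roots, going back to Mignotte; see the survey \cite{BugeaudMignotte}. The difficulty here is that the powers of $S$ have large coefficients, and Lemma~\ref{lem:sidon} removes them.

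\begin{proof}[Proof of Theorem~\ref{thm:roots}]
  Fix $\lambda\in J$. Since $\frac12<\lambda<1$, the greedy algorithm gives an expansion $1=\sum_{j=1}^\infty\eps_j\lambda^j$ with $\eps_j\in\{0,1\}$ and $\eps_1=1$. The polynomial
  \begin{equation*}
    S=1-\sum_{j=1}^\ell\eps_jx^j
  \end{equation*}
  satisfies $S'\le-1$ on $(0,1)$, and $S(\lambda)\to0$ as $\ell\to\infty$. We can therefore fix $\ell$ so that $S$ has a root in the interior of a compact interval $J_0\subset J$. Write $\rho=\max J_0<1$ and $b=\|S\|_1\ge2$.

  Let $n$ be large and define
  \begin{equation*}
    k=\biggl\lfloor\frac{\log n}{10\log b}\biggr\rfloor,\qquad R=S^k,\qquad L=\|R\|_1,\qquad N=\biggl\lfloor\frac{n}{12L^3}\biggr\rfloor.
  \end{equation*}
  Then $L\le b^k\le n^{1/10}$, and so $N\ge\sqrt n>(k+1)\ell\ge\deg S+\deg R$. Since $R(0)=1$, we may arrange \eqref{eq:R} so that $\sigma_L=1$ and $e_L=0$. Apply Lemma~\ref{lem:sidon} with $\DD=\{-1,0,1\}$ and $P=S$. The resulting polynomials $F$ and $G$ have coefficients in $\{-1,0,1\}$ and, by \eqref{eq:blocks}, degree at most $2Nv_L\le12NL^3\le n$.

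  Each of the polynomials $F-S$, $B-1$, and $x^{Nv_L}R$ is a sum of at most $L$ terms $\pm x^e$ with $N\le e\le n$. Since $Ln\rho^{N-1}\to0$, they tend to zero in $C^1(J_0)$ as $n\to\infty$. Consequently, both $F$ and $G=BF-x^{Nv_L}R$ tend to $S$ in $C^1(J_0)$. For large $n$, we thus have $F,G\in\PP_n$ and $G'\le-\frac12$ on $J_0$, and there are $\alpha,\beta\in J_0$ with $F(\alpha)=G(\beta)=0$.

  Since $F(\alpha)=0$ and $Nv_1>3NL^3\ge n/5$, we have
  \begin{equation*}
    0<|S(\alpha)|=\sum_{\nu=1}^L\alpha^{Nv_\nu}\le L\rho^{n/5}\le\rho^{n/6}
    \qquad\text{and}\qquad
    G(\alpha)=-\alpha^{Nv_L}S(\alpha)^k.
  \end{equation*}
  In particular, $G(\alpha)\ne0$, so $\alpha\ne\beta$. By the mean value theorem,
  \begin{equation*}
    |\alpha-\beta|\le2|G(\alpha)|\le2\rho^{kn/6}\le n^{-cn}
  \end{equation*}
  for all large $n$, where $c=\log(1/\rho)/(61\log b)$.
\end{proof}

\begin{remark}
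  Rapaport and Varj\'u \cite[Section~2.2]{RapaportVarju} left open whether a non-zero polynomial $P_1P_2-P_3P_4$, where each $P_i$ has coefficients in $\{-1,0,1\}$, can have a root of arbitrarily high multiplicity in a fixed compact subset of $(0,1)$. It can. In Lemma~\ref{lem:sidon} with $\DD=\{-1,0,1\}$ and $P=1$, the polynomials $B$, $F$, and $G$ have coefficients in $\{-1,0,1\}$ and satisfy $BF-G\cdot1=x^{Nv_L}R$, and we may take $R=(1-2x)^k$ for any $k$.
\end{remark}

\end{document}
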